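# THE BOSE-HUBBARD SOLID: CAN THERE BE SUPERFLOW WITHOUT COHERENCE?

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

In 2013 Anderson argued that the Bose-Hubbard solid is a superfluid whose one-body density matrix is short-ranged. We prove that the repulsive Bose-Hubbard model on a cubic lattice has no such state, at any coupling, filling or temperature. On a torus of side L the superfluid fraction is positive, but it is at most L/2 times the normalized density matrix at distance L/2. A superfluid of N bosons therefore has at least of order N/L of them at zero momentum. In the ground state, a nonzero superfluid density forces the infinite-volume density matrix to be non-summable along a lattice axis. It follows that in three or more dimensions a ground state which is superfluid in both of the usual senses, having a phase stiffness and satisfying Landau's criterion, is Bose condensed.

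## INTRODUCTION

The controversy over solid helium left behind a question which does not depend on how the experiments are read. Anderson (ref 1) proposed that a commensurate Bose solid responds to a twist of its boundary conditions, and so is superfluid by Kohn's test (ref 2), although it has no off-diagonal long-range order (ODLRO). His example was the Bose-Hubbard model, and his evidence was the diffuse peak in its momentum distribution.

The known results against this proposal rest on a gap or on strong coupling. Prokof'ev and Svistunov (ref 3) argued that a solid without zero-point vacancies or interstitials cannot flow. Watanabe (ref 4) showed that a unique gapped ground state responds exponentially weakly to a twist, and Yarotsky's theorem (ref 5) supplies a gap at integer filling and small t/U. Grover (ref 6) recently obtained an exponential bound for the strongly coupled Fermi-Hubbard model without assuming a neutral gap. Tasaki and Watanabe (ref 7) showed that a charge gap excludes ODLRO, but Anderson does not claim ODLRO.

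These results do not say whether superflow requires one-body coherence. The relation between superfluidity and condensation is an old unresolved question (ref 8). Here we bound the superfluid density directly by the density matrix, throughout the phase diagram. No gap, small parameter or reflection positivity is needed.

## A NOTE ABOUT METHODS

We use the positive world-line expansion and the winding-number formula of Pollock and Ceperley (ref 9). Folding a system across a mirror goes back to Messager and Miracle-Solé, building on Ginibre's duplicate variables (ref 10). Reflecting part of a configuration is the idea behind geometric cluster algorithms (ref 11). The curves we reflect resemble the loops of quantum spin systems (ref 12). For the classical planar x-y model, van Engelenburg and Lis (ref 13) used loop reversals to control height fluctuations by the two-point function.

The step that makes such ideas work here is an exact rewriting of the on-site repulsion, after which pieces of world line can be reflected independently. Both the stiffness and the density matrix then count pieces which touch the mirror.

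## BOSE-HUBBARD MODEL

Put $N\ge1$ bosons on the torus $(\mathbb Z/L\mathbb Z)^d$, with $L$ a multiple of 4, $V=L^d$ and $\rho=N/V$. The Hamiltonian is

$$H=-t\sum_{\langle xy\rangle}(b_x^*b_y+b_y^*b_x)+\frac U2\sum_x n_x(n_x-1),\qquad t,U>0.\qquad[1]$$

Averages are canonical, at inverse temperature $\beta\le\infty$. By the Perron-Frobenius theorem the ground state $\Psi$, of energy $E_N$, is unique and positive. Write

$$G(y-x)=\langle b_x^*b_y\rangle,\qquad n(k)=\sum_xG(x)e^{ik\cdot x},\qquad N_0=n(0).$$

The density matrix $G$ has all the lattice symmetries, and $0\le G\le\rho$.

To twist the torus, give each hop in the direction $\pm e_1$ the phase $e^{\pm i\theta/L}$. Let $F(\theta)$ be the free energy, or the ground state energy if $\beta=\infty$. The stiffness $\Upsilon$ and superfluid fraction $f_s$ are

$$\Upsilon=L^{2-d}F''(0)=2t\rho f_s.\qquad[2]$$

Let $j_x=it(b^*_{x+e_1}b_x-b_x^*b_{x+e_1})$, $J=\sum_xj_x$ and $\hat H=H-E_N$. In the ground state, second-order perturbation theory gives

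$$\Upsilon=K-\frac2V\langle J\hat H^{-1}J\rangle,\qquad K=2tG(e_1).\qquad[3]$$

The rigid shift of $n(k)$ considered in ref 1 gives the term $K$. The problem is to find how much of it survives the second term.

**Theorem 1.** *For every $\beta\le\infty$ and every $r=1,\dots,L/2-1$,*

$$0<f_s\le\frac L2\,\frac{G(2re_1)}{\rho},\qquad[4]$$

$$N_0\ge4(4d)^{-d}\,f_s\,N/L.\qquad[5]$$

*Moreover $F$ is nondecreasing on $[0,\pi]$, and for $0\le\theta<\pi$*

$$F(\theta)-F(0)\le-4F''(0)\log\cos(\theta/2).\qquad[6]$$

The other two results concern ground states along a sequence $L\to\infty$, with $t,U,d$ fixed and $\rho$ bounded. Constants $C$ never depend on $L$. Theorem 2 differs from [4] in using $G$ only at fixed distances.

**Theorem 2.** *Suppose that $G(x)\to G_\infty(x)$ for each $x$. If $\sum_{r\ge1}G_\infty(re_1)<\infty$, then $\Upsilon\to0$.*

Let $E_{N-1}(k)$ be the lowest energy of $N-1$ bosons with crystal momentum $k\in[-\pi,\pi]^d$. By *Landau's criterion* we mean that, for some $v>0$ independent of $L$,

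$$\Delta(k):=E_{N+1}+E_{N-1}(k)-2E_N\ge v|k|\qquad(k\ne0).\qquad[7]$$

This follows from the usual grand-canonical formulation (compare ref 16), in which $\Psi$ minimizes $H-\mu N$ and every state of momentum $k$ lies at least $v|k|$ higher.

**Theorem 3.** *Let $d\ge3$. If $\liminf\Upsilon>0$ and Landau's criterion holds, then $\liminf N_0/V>0$. In any $d\ge2$, the same conclusion holds if Landau's criterion is replaced by a bound $n(k)\le C|k|^{-\gamma}$ for $k\ne0$, with $0\le\gamma<d-1$.*

## MIRRORS AND WORLD LINES

Take $\beta<\infty$. We use two kinds of lattice reflection $R$, each with a height function $\xi$, defined modulo $L$, and a length $\ell$.

- A *bond mirror* sends $z_1$ to $2c-z_1$, with $c$ a half-integer. Here $\xi=z_1-c$ and $\ell=L/2$.
- A *diagonal mirror* sends $(z_1,z_2)$ to $(z_2+c,z_1-c)$, with $c$ an integer. Here $\xi=z_1-z_2-c$ and $\ell=L$.

In both cases $R$ reverses $\xi$. Its fixed set, "the mirror", is $\xi\equiv0$ modulo $\ell$. A bond mirror consists of two sheets of bond midpoints and divides the torus into two sides. A diagonal mirror is one sheet of sites.

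Label the particles. Let $P$ be the symmetrizer and $S_{ij}$ the transposition of particles $i$ and $j$, and set

$$H'=H+\frac U2\sum_{i<j}1[x_j=Rx_i\ne x_i]\,(1-S_{ij}).$$

The added term commutes with $P$ and vanishes on symmetric functions, so $Z=\operatorname{Tr}Pe^{-\beta H'}$. Write $H'=D-A$, where

$$D=U\sum_{i<j}1[x_j\in\{x_i,Rx_i\}]+t\sum_i1[x_i\sim Rx_i],$$

$$A=t\sum_i\sum_{y\sim x}|y\rangle\langle x|_i+t\sum_i1[x_i\sim Rx_i]+\frac U2\sum_{i<j}1[x_j=Rx_i\ne x_i]\,(1+S_{ij}).\qquad[8]$$

Here $\sim$ denotes nearest neighbours. The Dyson series in $A$ converges absolutely and expresses $Z$ as a sum over world lines, closed by a permutation. There are three kinds of event:

- a *hop*, of weight $t$;
- a *bounce*, of weight $t$, pictured as a half-hop to a bond mirror and a half-hop back;
- a *tie* between two particles at mirror-image sites, which either stay or exchange places, with weight $U/2$ for each choice.

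The weight of a configuration is the product of these factors times $e^{-\int D\,d\tau}/N!$. We write $\mathbb E$ for the normalized average, and count a hop through a bond mirror as two half-hops.

Inserting $b_x^*b_y=\sum_i|x\rangle\langle y|_i$ at any fixed time gives the same expansion for $ZG(y-x)$. One line then ends at a *sink* $y$ and restarts at a *source* $x$. We always take $x$ and $y$ off the mirror.

Making the hopping amplitudes depend on bond, direction and time changes $H$ and $H'$ by the same operator. Hence the statistics of the hops, with or without source and sink, are those of ordinary world lines. In particular they do not depend on $R$.

Now cut the lines wherever they meet the mirror, discarding the portions lying in it. At each tie, cut both lines, join the two incoming ends to each other, and join the two outgoing ends to each other. Call the resulting curves *arcs*. An arc is either closed or has two ends, each on the mirror or at the source or sink.

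**Lemma 1.** *Applying $R$ to one arc gives a configuration with the same weight and the same division into arcs. These "flips" commute.*

*Proof.* The function $D$ depends only on the unordered pairs $\{x_i,Rx_i\}$, which a flip preserves. Hops within an arc remain hops, as do hops into or out of a fixed site. At a bond mirror, a flip at most interchanges a bounce and a crossing, both of weight $t$.

At a tie, the two incoming lines belong to one arc, so they still occupy $z$ and $Rz$ in some order. The same is true of the outgoing lines. The flip thus at most interchanges "stay" and "exchange", both of weight $U/2$. Finally, the times and labels of all cuts are unchanged, so the division into arcs is unchanged and flips of different arcs commute. ∎

Let $\delta(a)$ be the sum of the increments of $\xi$ over the hops and half-hops of an arc $a$, each taken forward in time. Flipping $a$ reverses $\delta(a)$. Call a configuration *separated* if its source and sink lie on different arcs.

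**Lemma 2.** *A closed arc has $\delta=0$, and an arc with both ends on the mirror has $\delta\in\{0,\pm\ell\}$. Suppose the source and sink have heights $\xi_x,\xi_y\in(0,\ell)$. The arcs ending at them have total $\delta$ equal to $\xi_y-\xi_x$ if the configuration is not separated, and within $\ell$ of this value if it is. A source and sink on opposite sides of a bond mirror are always separated.*

*Proof.* Follow the arc, reflecting those pieces which are traversed backward in time. At a tie the direction of time reverses and the position jumps from $z$ to $Rz$, so the resulting path is continuous. Reflection and time reversal each change the sign of an increment, so the path has total increment $\delta(a)$.

This path meets the mirror only at its ends. Its height, lifted to the real line, therefore stays between two consecutive multiples of $\ell$. A path leaving the source starts at $x$ itself, and a path entering the sink ends at $y$ itself, since both run forward in time there. Each statement follows by comparing the heights of the ends. ∎

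Let $G^{\rm sep}(x,y)$ be the contribution of separated configurations to $G(y-x)$. Flipping the arc of the sink gives

$$G^{\rm sep}(x,y)=G^{\rm sep}(x,Ry)\le G(Ry-x).\qquad[9]$$

By Lemma 2, equality holds when $x$ and $y$ are on the same side of a bond mirror.

## THE TWISTED TORUS

Use the bond mirror with $c=1/2$. Let $X_i$ be the total displacement of all hops in direction $i$. Then $Z(\theta)/Z(0)=\mathbb Ee^{i\theta X_1/L}$ and $X_1=\sum_a\delta(a)$. Let $\kappa$ be the number of arcs running from one sheet to the other, so that $\delta=\pm L/2$. Averaging over flips gives

$$\frac{Z(\theta)}{Z(0)}=\mathbb E\big[\cos(\theta/2)^{\kappa}\big],\qquad F''(0)=\frac{\mathbb E\kappa}{4\beta}.\qquad[10]$$

The monotonicity of $F$ follows at once, and Jensen's inequality gives [6].

Label the bond $(x,x+e_1)$ by $x$, and call the bonds with $x_1=r$ *layer $r$*. The sheets bisect layers $0$ and $L/2$, and $R$ interchanges layers $\pm r$. For $0<r<L/2$, let $M_r$ count the hops in layers $\pm r$ which belong to arcs ending on the mirror. We claim that

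$$\mathbb EM_r=4\beta tL^{d-1}G(2re_1).\qquad[11]$$

A configuration with a distinguished hop $y\to x$ at time $\tau$ is a configuration with sink $y$ and source $x$, carrying the extra weight $t\,d\tau$. The hop lies on an arc ending on the mirror exactly when this configuration is separated. By the equality case of [9], the mean number of such hops is $\beta tG(Ry-x)=\beta tG(2re_1)$. The two layers contain $4L^{d-1}$ directed bonds, which proves [11].

Every arc counted by $\kappa$ has a hop in layer $r$ or $-r$. Thus $\kappa\le M_r$, and

$$F''(0)\le tL^{d-1}G(2re_1).$$

This is the upper bound in [4]. Because the ground state is simple, $F$, $F''(0)$ and $G$ converge as $\beta\to\infty$, and the inequalities hold there too.

For the lower bound, carry one boson once around the torus. It acquires the phase $e^{i\theta}$, so $Z(\theta)<Z(0)$ for $0<\theta<\pi$. No rephasing of the basis states removes this phase, so the Perron-Frobenius comparison of ground state energies is also strict. Thus $F(\theta)>F(0)$ for all $\beta\le\infty$, and [6] gives $F''(0)>0$.

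## OFF THE AXES

To reach $N_0$ we must show that the coherence is not confined to the lattice axes. A diagonal mirror does not divide the torus, so the usual argument of Messager and Miracle-Solé does not apply. Mean displacements provide a substitute.

**Lemma 3.** *If $|x|_1\le r\le L/2$, then $G(x)\ge2^{1-d}G(re_1)$.*

*Proof.* It suffices to take $\beta<\infty$. For $0\le r<L/2$, the bond mirror with $c=r+1/2$ gives

$$G(re_1)\ge G^{\rm sep}(0,re_1)=G((r+1)e_1).$$

So we may assume $r=|x|_1$.

Put the source at $0$ and the sink at $y=(m,0,y_3,\dots)$, with $0<m\le L/2$. In this ensemble $\mathbb EX_2=0$ by symmetry. We also have

$$\mathbb EX_1\ge m-L/2.\qquad[12]$$

For $m=L/2$ this is again symmetry. For $m<L/2$, use the bond mirror with $c=-1/2$. The arcs not ending at the source or sink average to zero under flips, and Lemma 2 bounds the rest.

Now use the diagonal mirror with $0<c<m$. The source has height $L-c$ and the sink has height $m-c$. If $p$ is the probability of separation, Lemma 2 gives

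$$\mathbb E(X_1-X_2)\le m-L+Lp.$$

The mean displacements do not depend on the mirror, so [12] implies $p\ge1/2$. By [9],

$$G(c,m-c,y_3,\dots)\ge\tfrac12G(m,0,y_3,\dots).$$

Up to lattice symmetries, at most $d-1$ such steps lead from $|x|_1e_1$ to $x$. ∎

There are at least $(L/2d)^d$ sites with all coordinates in $[0,L/2d]$. Lemma 3, and [4] with $r=L/4$, therefore give

$$N_0=\sum_xG(x)\ge\Big(\frac L{2d}\Big)^d2^{1-d}\,\frac{2\rho f_s}{L}.$$

This is [5], and Theorem 1 is proved.

## LOCALITY

To compare the stiffness of a large torus with $G$ at fixed distances, we pass through a nonzero frequency. In the ground state define

$$\sigma_\omega(x)=K\delta_{x,0}-2\Big\langle j_x\frac{\hat H}{\hat H^2+\omega^2}j_0\Big\rangle,\qquad\omega>0.\qquad[13]$$

This is real, since $H$ and $\Psi$ are real and $j_x$ is imaginary. Comparison with [3] gives

$$\sum_x\sigma_\omega(x)\ge\Upsilon.\qquad[14]$$

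**Lemma 4.** *Every moment $\langle n_x^p\rangle$ is bounded uniformly in $L$. For fixed $\omega$ and $p$, $|\sigma_\omega(x)|\le C|x|^{-p}$, where $|x|$ is the graph distance from the origin on the torus.*

*Proof.* The kinetic energy is at least $-2dt$ per particle. Comparison with the state having all particles at $k=0$ therefore gives $\langle n_x(n_x-1)\rangle\le\rho^2$, in the ground state of any number $N'\le N$ of particles. Using $b_x^*$ applied to the $(N'-1)$-particle ground state as a trial state then gives

$$E_{N'}-E_{N'-1}\le\bar\mu:=U(\rho^2+2\rho).$$

Consequently $\langle b_x^{*p}[H,b_x^p]\rangle\ge-p\bar\mu\langle n_x^p\rangle$. But

$$[H,b_x^p]=tp\,b_x^{p-1}\sum_{y\sim x}b_y-Up\Big(n_x+\frac{p-1}2\Big)b_x^p.$$

The Schwarz and Hölder inequalities, with translation invariance, now yield

$$U\langle n_x(n_x-1)\cdots(n_x-p)\rangle\le(\bar\mu+2dt)\langle n_x^p\rangle.$$

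Induction bounds all the moments.

For the second statement we follow the truncation method of ref 14. With $j_x(s)=e^{iHs}j_xe^{-iHs}$ and $x\ne0$,

$$\sigma_\omega(x)=-i\int_0^\infty e^{-\omega s}\langle[j_x(s),j_0]\rangle\,ds.$$

The expectation is bounded by $2\langle j_0^2\rangle\le C$. Put $\lambda=|x|$ and $s_0=\lambda^{1/(4d)}$, and call a quantity negligible if it decays faster than every power of $\lambda$. It suffices to show that the expectation is negligible for $s\le s_0$.

For a site $z$ let $Y=1+\sum_yw_yn_y$, with $w_y=e^{-|y-z|/s_0}$. A hop on the bond $yy'$ has amplitude at most $t(n_y+n_{y'})$. It changes $Y$ by at most $(2/s_0)\min(w_y,w_{y'})$. Hence, in any evolving vector,

$$\Big|\frac d{ds}\langle Y^p\rangle\Big|\le\frac{C_p}{s_0}\langle Y^p\rangle.$$

If all occupation moments of a vector $\Phi$ are bounded, those of $e^{-iHs}\Phi$ are therefore at most $C_ps_0^{dp}=C_p\lambda^{p/4}$ for $s\le s_0$. By Markov's inequality,

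$$\big\|(n_y+n_{y'})\,1[n_y+n_{y'}>\sqrt\lambda]\,e^{-iHs}\Phi\big\|\ \text{ is negligible.}\qquad[15]$$

Now truncate $j_0$, $j_x$ and the hopping term of each bond within distance $\lambda/2$ of the origin. That is, multiply each by the projection $1[n_y+n_{y'}\le\sqrt\lambda]$ of its own bond, with which it commutes. Each truncated term has norm at most $t\sqrt\lambda$. Call the resulting operators $\tilde j_0,\tilde j_x,\tilde H$.

Both $\Psi$ and $\tilde j_0\Psi$ have bounded moments. By [15] we may replace $j$ by $\tilde j$ in $\langle j_x(s)j_0\rangle$ with negligible error. By [15] and Duhamel's formula, applied to these two vectors, we may then replace $H$ by $\tilde H$.

For a bond $e$, let $C_e(s)$ be the supremum of $\|[e^{-i\tilde Hs}Be^{i\tilde Hs},\tilde j_x]\|$ over number-conserving $B$ of unit norm on its two sites. Always $C_e\le2t\sqrt\lambda$. Within distance $\lambda/3$ of the origin, for large $\lambda$, the Lieb-Robinson inequality reads

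$$C_e(s)\le2t\sqrt\lambda\sum_{e'\text{ touching }e}\int_0^sC_{e'}(s')\,ds',$$

since on-site terms do not enter it (ref 15). Iterating $m=\lfloor\lambda/4\rfloor$ times gives

$$C_0(s)\le2t\sqrt\lambda\,\frac{(8dt\sqrt\lambda\,s)^m}{m!}.$$

This is negligible because $\sqrt\lambda\,s\le\lambda^{3/4}$. ∎

## THE INFINITE LATTICE

Lemma 4 is not uniform as $\omega\to0$. The arcs supply a bound which is.

Restrict $\omega$ to $\{1,\frac12,\frac14,\dots\}$ and let $\beta\to\infty$ through the values $2\pi\cdot2^n$. Each $\omega$ is then eventually a Matsubara frequency. Let $I_x$ be the sum of $\pm e^{i\omega\tau}$ over the hops on bond $x$, with the sign of their direction. Then

$$\sigma_\omega(x)=\lim_{\beta\to\infty}\beta^{-1}\,\mathbb E[I_x\overline{I_0}].\qquad[16]$$

Indeed, pairing a hop with itself gives $K\delta_{x,0}$. Pairs of distinct hops give $-\int_0^\beta e^{i\omega\tau}\langle e^{\tau H}j_xe^{-\tau H}j_0\rangle\,d\tau$, whose limit is the second term of [13].

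**Lemma 5.** *For $0<|r|<L/2$,*

$$\sum_{x:\,x_1=r}\sup_\omega|\sigma_\omega(x)|\le2tG(2re_1).\qquad[17]$$

*For $r=0$ the sum is at most $4t\rho$.*

*Proof.* Use the bond mirror with $c=1/2$. For a bond $u$ in layer 0, let $\nu_u(a)$ be the number of ends of the arc $a$ at its midpoint. Sorting half-hops by arc gives $I_0=\sum_a\alpha(a)$, with $|\alpha(a)|\le\nu_0(a)/2$. The two halves of a bounce cancel in this sum.

Let $x$ lie in layer $r\ne0$, and let $\bar x$ be its mirror image. Likewise $I_x+I_{\bar x}=\sum_a\eta(a)$, where $|\eta(a)|$ is at most the number $h_x(a)$ of hops of $a$ on these two bonds. Flipping $a$ reverses both $\alpha(a)$ and $\eta(a)$, so products from different arcs average to zero. Using also reflection symmetry,

$$2\,\big|\mathbb E[I_x\overline{I_0}]\big|=\Big|\mathbb E\sum_a\eta(a)\overline{\alpha(a)}\Big|\le\frac12\,\mathbb E\sum_ah_x(a)\nu_0(a).$$

The right side does not depend on $\omega$. Sum it over layer $r$, and average the position of the bond $0$ over layer 0. Since an arc has at most two ends, the result is at most $L^{1-d}\,\mathbb EM_r$. Equations [11] and [16] give [17] for any finite set of frequencies, and hence for all of them.

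For $x$ in layer 0 the same argument gives $|\mathbb E[I_x\overline{I_0}]|\le\frac14\mathbb E\sum_a\nu_x(a)\nu_0(a)$. The sum over $x$ is at most the mean number of crossings and bounces on bond 0. That number is $2\beta t(G(e_1)+\rho)\le4\beta t\rho$. ∎

The last ingredient is particle conservation. For real $g$ write $\sigma_\omega[g]=\sum_{x,x'}g(x)g(x')\sigma_\omega(x-x')$. Let $\varphi$ be real and finitely supported, and put $Q=\sum_z\varphi(z)n_z$. Along the world lines,

$$\sum_{i=1}^d\sum_x\nabla_i\varphi(x)\,I_x^{(i)}=\int e^{i\omega\tau}dQ(\tau)=-i\omega\int_0^\beta e^{i\omega\tau}Q(\tau)\,d\tau,$$

where $I^{(i)}$ is defined like $I$ for direction $i$.

Apply the triangle inequality for the seminorm $(\lim\beta^{-1}\mathbb E|\cdot|^2)^{1/2}$. By [13] and [16], the term $i=1$ has squared seminorm $\sigma_\omega[\nabla_1\varphi]$, and each other term has squared seminorm at most $K\|\nabla_i\varphi\|_2^2$. The right side has squared seminorm

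$$2\omega^2\langle Q\hat H(\hat H^2+\omega^2)^{-1}Q\rangle\le\omega\langle Q^2\rangle.$$

Therefore

$$\sigma_\omega[\nabla_1\varphi]^{1/2}\le K^{1/2}\sum_{i\ge2}\|\nabla_i\varphi\|_2+\big(\omega\langle Q^2\rangle\big)^{1/2}.\qquad[18]$$

*Proof of Theorem 2.* Pass to any subsequence on which $\Upsilon$ tends to a limit $\Upsilon_\infty$. Refine it so that every $\sigma_\omega(x)$ tends to a limit $\sigma_\omega^\infty(x)$. By Lemma 4 and [14],

$$\sum_{x\in\mathbb Z^d}\sigma_\omega^\infty(x)\ge\Upsilon_\infty.$$

By Lemma 5, Fatou's lemma and the hypothesis on $G_\infty$, the function $\sup_\omega|\sigma_\omega^\infty(x)|$ is summable over $\mathbb Z^d$. Along some sequence $\omega\to0$, the kernels therefore converge in $\ell^1$ to a kernel $\sigma$ with $\sum_x\sigma(x)\ge\Upsilon_\infty$. Since $\langle Q^2\rangle$ is bounded for fixed $\varphi$, [18] becomes

$$\sigma[\nabla_1\varphi]\le C\sum_{i\ge2}\|\nabla_i\varphi\|_2^2.$$

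Take $\varphi(z)=\chi(z_1/m)\prod_{i\ge2}\chi(z_i/m^2)$, with $\chi$ a smooth bump function, and divide by $\|\nabla_1\varphi\|_2^2$. The right side is $O(m^{-2})$. The normalized autocorrelation of $\nabla_1\varphi$ is bounded by 1 and tends to 1 at every fixed displacement, so the left side tends to $\sum_x\sigma(x)$. Hence $\Upsilon_\infty\le0$. Since $\Upsilon>0$, it follows that $\Upsilon\to0$. ∎

## LANDAU'S CRITERION

*Proof of Theorem 3.* Suppose first that $n(k)\le C|k|^{-\gamma}$ for $k\ne0$. For $1\le r\le L/2$, take a cube $\Gamma$ of side $m=\lfloor r/d\rfloor+1$ and put $w(k)=m^{-d}\sum_{x\in\Gamma}e^{ik\cdot x}$. Any two sites of $\Gamma$ are within distance $r$, so Lemma 3 gives

$$2^{1-d}G(re_1)\le m^{-2d}\sum_{x,y\in\Gamma}G(x-y)=\frac1V\sum_kn(k)|w(k)|^2.$$

For $|k|\le1/m$ use $|w|\le1$. For the remaining $k$ use $n(k)\le Cm^\gamma$ and $V^{-1}\sum_k|w(k)|^2=m^{-d}$. This yields

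$$G(re_1)\le2^{d-1}N_0/V+Cr^{\gamma-d}.\qquad[19]$$

If $N_0/V$ tended to zero along a subsequence, we could refine it so that $G$ converges. Since $\gamma<d-1$, the limit would be summable along the axis. Theorem 2 would then contradict $\liminf\Upsilon>0$.

It remains to derive such a bound from [7]. We use the double commutator as in ref 7, keeping track of momentum. With $b_k=V^{-1/2}\sum_xe^{-ik\cdot x}b_x$,

$$\langle b_k\hat Hb_k^*\rangle+\langle b_k^*\hat Hb_k\rangle=\langle[b_k,[H,b_k^*]]\rangle\le2dt+2U\rho.$$

The variational principle bounds the left side below by $n(k)\Delta(k)+E_{N+1}-E_N$. Dropping the interactions of one particle shows that $E_{N+1}-E_N\ge-2dt$. Thus

$$n(k)\,\Delta(k)\le4dt+2U\rho.\qquad[20]$$

Landau's criterion gives $\gamma=1$, which is less than $d-1$ when $d\ge3$. ∎

At $k=0$, $\Delta(0)$ is the charge gap, and [20] holds without Landau's criterion. Combining it with [5] gives, in every ground state,

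$$f_s\,\Delta(0)\le(4d)^d\,(dt+U\rho/2)\,L/N.\qquad[21]$$

So a superfluid must close its charge gap at least as fast as $L^{1-d}$.

## CONCLUSIONS AND THOUGHTS

One part of Anderson's picture survives: the energy of every finite sample depends on the twist, however large U/t may be. But a finite superfluid density requires the density matrix across the sample to be at least of order $1/L$. In three dimensions this means at least of order $N^{2/3}$ particles at zero momentum, at any temperature. A momentum peak whose height stays bounded as the sample grows therefore implies zero superfluid density in $d\ge2$, whatever its shape.

We have not shown that stiffness alone makes $N_0$ proportional to $N$. Theorem 3 also assumes Landau's criterion, or the weaker bound on $n(k)$, and we do not establish either for a particular superfluid. In two dimensions Landau's criterion gives $\gamma=1=d-1$, just outside the theorem.

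Nor do these results decide the case of helium. The rewriting [8] uses the mirror symmetry of the lattice and the on-site form of the repulsion. They do show that the Bose-Hubbard model cannot serve as the example of superflow with a short-ranged density matrix.
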